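\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\Cond}{\mathsf C}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ve}{\varepsilon}
\let\phi=\varphi

\title[Reflected Brownian motion in an arbitrary wedge]
{Stationary reflected Brownian motion in an arbitrary wedge:\\ closed form and differential properties}
\author{Claude}
\date{Autonomous unpublished manuscript}
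\keywords{Reflected Brownian motion; Non-convex wedge; Submartingale problem; Stationary distribution; Double sine function; Differential transcendence}

\begin{document}

\begin{abstract}
Bousquet-M\'elou, Elvey Price, Franceschi, Hardouin and Raschel determined when the Laplace transform of the stationary distribution of reflected Brownian motion in a wedge is rational, algebraic, D-finite or D-algebraic. They made three hypotheses: the wedge is convex, the process is a semimartingale, and the opposite of the drift points into the wedge. We remove all three, and classify every model that has a stationary distribution. The classification changes outside the semimartingale range.

The proof rests on a closed form valid in the whole range. The boundary Laplace transforms are products of four double sine functions, or logarithmic derivatives of such functions in one critical case, and the density is a single contour integral. We also classify the density itself. It is D-finite when the Laplace transform is, and in all other cases it is differentially transcendental.
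\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $Z$ be a planar Brownian motion with identity covariance and drift $\mu\ne0$, reflected obliquely on the sides of a wedge of opening $\beta\in(0,2\pi)$. Denote the reflection angles by $\delta,\ve\in(0,\pi)$, and let $\theta$ be an argument of $-\mu$. Three numbers govern the model:
\begin{equation}\label{alphas}
\alpha=\frac{\delta+\ve-\pi}{\beta},\qquad
\alpha_1=\frac{2\ve+\theta-\beta-\pi}{\beta},\qquad
\alpha_2=\frac{2\delta-\theta-\pi}{\beta}.
\end{equation}
The first is due to Varadhan and Williams~\cite{VW}, and the other two to Bousquet-M\'elou, Elvey Price, Franceschi, Hardouin and Raschel~\cite{BEFHR}. The process exists for $\alpha<2$, while for $\alpha\ge 2$ it cannot leave the vertex~\cite{VW,LLR}. The semimartingale range is $\alpha<1$~\cite{Wsemi}. As we shall see, the models that have a stationary distribution are exactly those for which $\theta$ can be chosen so that
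\begin{equation}\label{H}
\alpha<2\qquad\text{and}\qquad \beta-\ve<\theta<\delta .
\end{equation}
Nothing is lost by excluding $\mu=0$, since there is then no stationary distribution~\cite{Wrec}.

\subsubsection*{Nature of the Laplace transform}
Let $\Phi$ be the Laplace transform of the stationary distribution. A function is \emph{D-finite} if it satisfies, in each variable, a non-trivial linear differential equation with polynomial coefficients. It is \emph{D-algebraic} if the same holds with polynomial differential equations, and \emph{D-transcendental} otherwise. The main theorem of~\cite{BEFHR} locates $\Phi$ in the chain
\begin{equation}\label{chain}
\text{rational}\subset\text{algebraic}\subset\text{D-finite}\subset\text{D-algebraic},
\end{equation}
under the additional hypotheses
\begin{equation}\label{old}
\beta<\pi,\qquad \alpha<1,\qquad 0<\theta<\beta .
\end{equation}
It followed the sum-of-exponential densities of Dieker and Moriarty~\cite{DM} and the Cauchy integral formula of Franceschi and Raschel~\cite{FR}; see~\cite{Fsurvey} for a recent survey. In~\cite[Sec.~2.1]{BEFHR}, a similar classification is expected to hold without the hypothesis on $\theta$.

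Less is known when one of the other two hypotheses fails. For $\beta>\pi$, Fayolle, Franceschi and Raschel~\cite{FFR1,FFR2} reduce the determination of $\Phi$ to Riemann--Hilbert problems. The problem obtained in~\cite{FFR1} is vector-valued, and explicit solutions are given there for symmetric models and for one further family. For $\beta=\pi$, Flin~\cite{Flin} has obtained a Cauchy integral formula. For $1\le\alpha<2$ and $\mu\neq0$, we know of no general formula.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l|c|c|c|c|}
\hline
 & D-algebraic & D-finite & Algebraic & Rational\\ \hline
$\alpha\ne1$, $\beta/\pi\notin\Q$ & $\Cond(\Z+\frac\pi\beta\Z)$ & $\Cond(\Z+\frac\pi\beta\N_0)$ & $\Cond(\Z)$ & $\alpha\in-\N_0$\\ \hline
$\alpha\ne1$, $\beta/\pi\in\Q$ & always & $\Cond(\Z+\frac\pi\beta\Z)$ & $\Cond(\Z+\frac\pi\beta\Z)$ & $\alpha\in-\N_0$\\ \hline
$\alpha=1$, $\beta/\pi\notin\Q$ & never & never & never & never\\ \hline
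$\alpha=1$, $\beta/\pi\in\Q$ & always & always & never & never\\ \hline
\end{tabular}
\medskip
\caption{Nature of $\Phi$ under the sole assumption~\eqref{H}. Here $\N_0=\{0,1,2,\dots\}$, and $\Cond(G)$ is the condition ``$\alpha\in G$ or $\{\alpha_1,\alpha_2\}\subset G$''.}
\label{tab}
\end{table}

\subsubsection*{Main results}
We assume nothing beyond~\eqref{H}, and prove the following.
\begin{itemize}
\item The nature of $\Phi$ is given by Table~\ref{tab}. For $\alpha<1$, the conditions found in~\cite{BEFHR} remain correct for all wedges and all drifts. They become false at $\alpha=1$, and the D-finiteness criterion has to be widened for $\alpha>1$.
\item The transform $\Phi$ always has a closed form in terms of the double sine function, with an explicit constant. The stationary density is a single contour integral.
\item The density is D-algebraic if and only if it is D-finite, and this happens if and only if $\Phi$ is D-finite.
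\end{itemize}
To our knowledge, the last two statements are new even under~\eqref{old}. The last one shows that the D-algebraicity of $\Phi$ passes to the density only when $\Phi$ is D-finite.

\subsubsection*{Tools}
From~\cite{BEFHR} we take the two angle conditions, the idea of dividing by a particular solution to produce an invariant, and the use of a Galoisian criterion. The particular solution and the contour integral are modelled on Malyuzhinets' treatment of diffraction by an impedance wedge~\cite{Mal,ON}. What makes them applicable in the whole range is a family of test functions. These vanish to second order at the vertex, which removes the need for a semimartingale decomposition, and they are cut off in angle, which removes the need for convexity.

For the density we use a principle familiar from \'Ecalle's alien calculus (see~\cite{Sau}): a derivation that commutes with $\mathrm d/\mathrm dr$ sends a solution of a differential equation to a solution of the linearized equation. Our derivations are an elementary version of Ramis' exponential torus~\cite{MR}, and no resummation theory is needed.

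\subsubsection*{Outline of the paper}
Section~\ref{sec:prelim} contains the definitions, the statements and some examples. In Section~\ref{sec:kernel} we relate the two boundary transforms by analytic continuation, and in Section~\ref{sec:expr} we compute them and the density. Table~\ref{tab} is established in Sections~\ref{sec:angle} to~\ref{sec:rat}, and the density is classified in Section~\ref{sec:dens}. The probabilistic preliminaries are proved in Appendix~\ref{app}.

\section{Preliminaries and main results}\label{sec:prelim}

\subsection{Reflected Brownian motion in a wedge}
For $t\in\C$, put $e_t=(\cos t,\sin t)$. The dot product is extended bilinearly to $\C^2$. The wedge and its two open sides are
\[
W=\{re_a: r\ge0,\ 0\le a\le\beta\},\qquad W_1=\{re_\beta:r>0\},\qquad W_2=\{re_0:r>0\},
\]
and we identify each $W_i$ with $(0,\infty)$. By Brownian scaling we may take $|\mu|=1$. The drift, the reflection vectors and the generator are then
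\[
\mu=-e_\theta,\qquad R_1=e_{\beta-\ve},\qquad R_2=e_\delta,\qquad \cL=\tfrac12\Delta+\mu\cdot\nabla .
\]
A linear map brings any model with non-degenerate covariance and non-zero drift to this form, up to a time scale. Reflection in the bisector exchanges the indices $1$ and $2$, the angles $\delta$ and $\ve$, and the angles $\theta$ and $\beta-\theta$. This is the symmetry invoked below.

Call $f\in C^2_b(W)$ \emph{admissible} if it is constant near $0$ and $R_i\cdot\nabla f\ge0$ on $W_i$ for $i=1,2$. The process is defined by the submartingale problem: $Z$ is continuous with values in $W$, it spends zero Lebesgue time at $0$, and $f(Z_t)-\int_0^t\cL f(Z_s)\dd s$ is a submartingale for each admissible $f$. For $\alpha<2$ this problem has a unique solution from every starting point, and the solutions form a Markov process with the Feller property. This is proved in~\cite{VW} without drift and in~\cite{LLR} with drift.

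\begin{thm}\label{thm:exist}
Let $\alpha<2$ and $\mu\neq0$. There is a stationary distribution if and only if some argument $\theta$ of $-\mu$ satisfies $\beta-\ve<\theta<\delta$. It is then unique.
\end{thm}

For convex wedges this criterion goes back to Hobson and Rogers~\cite{HR}. For non-convex ones it is stated without proof in~\cite[Sec.~2.1]{FFR1}. We prove it in Appendix~\ref{app}, except for uniqueness, which is obtained in Section~\ref{sec:expr}.

\subsection{Invariant measures and Laplace transforms}
We need a form of the basic adjoint relationship that allows infinite boundary measures. It is also proved in Appendix~\ref{app}.

\begin{prop}\label{prop:BAR}
Let $\alpha<2$ and let $\Pi$ be a stationary distribution.
\begin{enumerate}[label={\rm(\roman*)}]
\item $\Pi(\partial W)=0$, and $\Pi$ has a real analytic density $p$ in the interior of $W$.
\item There are positive measures $\nu_i$ on $W_i$, with $\int\min(r,1)\,\nu_i(\mathrm dr)<\infty$, such that
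\begin{equation}\label{BAR}
\int\cL f\dd\Pi+\int R_1\cdot\nabla f\dd\nu_1+\int R_2\cdot\nabla f\dd\nu_2=0 .
\end{equation}
This holds for all $f\in C^2(W\setminus\{0\})$ such that $\nabla^jf=O(|z|^{2-j})$ at $0$ for $j=0,1,2$, and such that $|f|/|z|+|\nabla f|+|\nabla^2f|$ is integrable on $\{|z|\ge1\}$ for $\Pi$, $\nu_1$ and $\nu_2$.
\item If $\alpha<1$, the measures $\nu_i$ are finite.
\item Under~\eqref{H}, there is $\eta>0$ such that $e^{\eta|z|}$ is integrable on $\{|z|\ge1\}$ for $\Pi$, $\nu_1$ and $\nu_2$.
\end{enumerate}
\end{prop}

From now on, and until the appendix, we assume~\eqref{H}. Then $|a-\theta|<\pi$ for all $a\in[0,\beta]$, and
\begin{equation}\label{ineq}
0<\delta+\ve-\beta=\pi+(\alpha-1)\beta<\min(\pi+\beta,\,2\pi-\beta).
\end{equation}
In particular $\alpha\ge1$ forces $\beta<\pi$, and $R_1,R_2$ are collinear only when $\alpha=1$. Set
\[
A_1=2\ve+\theta-\beta=\pi+\beta\alpha_1,\qquad A_2=2\delta-\theta=\pi+\beta\alpha_2 .
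\]
Since $A_2=\delta+(\delta-\theta)$ and $0<\delta-\theta<\delta+\ve-\beta$, and symmetrically for $A_1$, we have
\begin{equation}\label{ineqA}
|\theta|<A_2<2\pi+\beta,\qquad |\beta-\theta|<A_1<2\pi+\beta,\qquad A_1+A_2=2\pi+(2\alpha-1)\beta<4\pi-\beta.
\end{equation}

For $\alpha\ne1$, write $-\mu=m_1R_1+m_2R_2$, that is,
\[
m_1=\frac{\sin(\delta-\theta)}{\sin(\delta+\ve-\beta)},\qquad m_2=\frac{\sin(\ve+\theta-\beta)}{\sin(\delta+\ve-\beta)} .
\]
For $\alpha=1$, put $m_1=m_2=0$. We define
\[
\Phi(\xi)=\int e^{\xi\cdot z}\,\Pi(\mathrm dz),\qquad \phi_i(x)=m_i+\int_0^\infty(e^{xr}-1)\,\nu_i(\mathrm dr).
\]
These functions are holomorphic for $|\Re\xi|<\eta$ and $\Re x<\eta$ respectively. When $\alpha<1$, it follows from~\eqref{growth} below that $m_i$ is the mass of $\nu_i$, so that $\phi_i$ is the ordinary Laplace transform of $\nu_i$. Applying~\eqref{BAR} to
\[
F_\xi(z)=e^{\xi\cdot z}-1-\xi\cdot z
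\]
gives the functional equation
\begin{equation}\label{FE}
\gamma(\xi)\Phi(\xi)+\gamma_1(\xi)\,\phi_1(\xi\cdot e_\beta)+\gamma_2(\xi)\,\phi_2(\xi\cdot e_0)=\mathbf 1_{\alpha=1}\ \mu\cdot\xi ,
\end{equation}
where $\gamma(\xi)=\frac12\xi\cdot\xi+\mu\cdot\xi$ is the \emph{kernel} and $\gamma_i(\xi)=R_i\cdot\xi$.

Each class in~\eqref{chain} is a ring containing the rational functions, and is stable under affine substitutions, including restriction to a line. D-algebraic functions are moreover stable under quotients and composition; see~\cite{Lip} and~\cite[Sec.~6.1]{BBR}.

\begin{lem}\label{lem:transfer}
The function $\Phi$ lies in one of the classes~\eqref{chain} if and only if both $\phi_1$ and $\phi_2$ lie in that class.
\end{lem}

\begin{proof}
Sufficiency is clear from~\eqref{FE}. To recover $\phi_2$ from $\Phi$, restrict~\eqref{FE} to a line $\xi\cdot e_\beta=y_0$ with $y_0\ne0$ small if $\beta\ne\pi$, and to the line $\gamma_1=0$ if $\beta=\pi$. On this line $\xi\cdot e_0$ is a coordinate and $\gamma_2\not\equiv0$. The case of $\phi_1$ is symmetric.
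\end{proof}

\subsection{The double sine function}
Let $S$ be the double sine function with periods $2\pi$ and $2\beta$. For $0<\Re z<2\pi+2\beta$,
\[
\log S(z)=\int_0^\infty\left(\frac{\sinh((z-\pi-\beta)u)}{2\sinh(\pi u)\sinh(\beta u)}-\frac{z-\pi-\beta}{2\pi\beta u}\right)\frac{\mathrm du}u .
\]
We use the following classical facts; see~\cite{KK}, or~\cite[Sec.~III.A]{Rui}, where $S$ appears after a change of variable as the hyperbolic gamma function. The function $S$ is meromorphic on $\C$. Its zeros form the set $-2\pi\N_0-2\beta\N_0$, and its poles form the set $2\pi+2\beta+2\pi\N_0+2\beta\N_0$. It satisfies
\begin{equation}\label{Sfe}
S(z+2\beta)=\frac{S(z)}{2\sin\frac z2},\qquad S(z+2\pi)=\frac{S(z)}{2\sin\frac{\pi z}{2\beta}},\qquad S(z)\,S(2\pi+2\beta-z)=1 .
\end{equation}
For some constants $\kappa_\pm$, uniformly in any vertical strip,
\begin{equation}\label{Sas}
\log S(z)=\pm\frac{i}{8\beta}(z-\pi-\beta)^2+\kappa_\pm+o(1)\qquad\text{as }\Im z\to\pm\infty .
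\end{equation}
By Cauchy's estimates,~\eqref{Sas} may be differentiated. For real $c$, define two even functions of $t$:
\[
D_c(t)=\frac1{S(c+t)\,S(c-t)},\qquad H_c(t)=-\frac{\partial}{\partial c}\log D_c(t)=\frac{S'}S(c+t)+\frac{S'}S(c-t).
\]

\subsection{Main results}

\begin{thm}\label{thm:class}
Under~\eqref{H}, each of the functions $\Phi$, $\phi_1$, $\phi_2$ is D-algebraic, D-finite, algebraic or rational if and only if the corresponding condition of Table~\ref{tab} holds.
\end{thm}

To state the closed form, we set
\[
\psi_1(t)=\phi_1(\cos(\beta-\theta)-\cos t),\qquad \psi_2(t)=\phi_2(\cos\theta-\cos t).
\]
The function $\psi_2$ is even, and holomorphic near $i\R\cup[-|\theta|,|\theta|]$. The same holds for $\psi_1$ with $\beta-\theta$ in place of $\theta$. We keep the names $\psi_i$ for the meromorphic continuations.

\begin{thm}\label{thm:formula}
Assume~\eqref{H}. If $\alpha\ne1$, then
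\begin{equation}\label{main}
\psi_1=K\,D_{A_1}D_{A_2+\beta},\qquad \psi_2=K\,D_{A_2}D_{A_1+\beta},
\end{equation}
where
\[
K=\frac{S(2\delta)\,S(2\ve)\,S(2\delta-2\theta)\,S(2\ve+2\theta-2\beta)}{2\sin(\delta+\ve-\beta)} .
\]
If $\alpha=1$, then
\begin{equation}\label{main1}
\psi_1=2\sin(\delta-\theta)\bigl(H_{A_1}-H_{A_1}(\beta-\theta)\bigr),\qquad \psi_2=2\sin(\delta-\theta)\bigl(H_{A_2}-H_{A_2}(\theta)\bigr).
\end{equation}
\end{thm}

By~\eqref{ineq}, the four arguments of $S$ in $K$ lie in $(0,2\pi+2\beta)$, so $K$ is finite and non-zero. Likewise $\sin(\delta-\theta)>0$ when $\alpha=1$. In all cases $\psi_2$ is meromorphic on $\C$, has only real poles, and grows at most exponentially in vertical strips. By~\eqref{Sas}, as $x\to-\infty$,
\begin{equation}\label{growth}
|\phi_i(x)|\asymp|x|^{\alpha-1}\quad(\alpha\ne1),\qquad\qquad \phi_i(x)\sim-\frac{\sin(\delta-\theta)}\beta\log|x|\quad(\alpha=1).
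\end{equation}

Let $\cC$ be the polygonal path through $-\pi+i\infty$, $-\pi+i$, $\pi+i$, $\pi+i\infty$, in this order.

\begin{thm}\label{thm:density}
Assume~\eqref{H}, and put $\Sigma(t)=\bigl(\cos(\delta-\theta)-\cos(\delta-t)\bigr)\psi_2(t)$. The stationary density is
\begin{equation}\label{density}
p(re_a)=\frac{e^{-r\cos(a-\theta)}}{2\pi i}\int_\cC e^{r\cos t}\bigl(\Sigma(a-t)-\Sigma(a+t)\bigr)\dd t .
\end{equation}
The measures $\nu_1$ and $\nu_2$ have densities $p_1(r)=p(re_\beta)/(2\sin\ve)$ and $p_2(r)=p(re_0)/(2\sin\delta)$.
\end{thm}

\begin{thm}\label{thm:densclass}
Assume~\eqref{H}. If $\Phi$ is D-finite, then $p$, $p_1$ and $p_2$ are D-finite. Otherwise all three are D-transcendental.
\end{thm}

Let us compare Table~\ref{tab} with the table of~\cite{BEFHR}. For $\beta/\pi\notin\Q$, the D-finiteness condition given there is
\begin{equation}\label{oldDF}
\alpha\in-\N_0+\tfrac\pi\beta\Z\qquad\text{or}\qquad\{\alpha_1,\alpha_2\}\subset\Z\cup\bigl(-\N+\tfrac\pi\beta\Z\bigr),
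\end{equation}
with $\N=\N_0\setminus\{0\}$. If $\alpha<1$, then $0<\pi+(\alpha-1)\beta<\pi$ and $0<\pi+\beta\alpha_i<2\pi$, and these inequalities make~\eqref{oldDF} equivalent to $\Cond(\Z+\frac\pi\beta\N_0)$. The other entries of our first two rows are those of~\cite{BEFHR}.

\subsection{Examples}

\subsubsection*{The case $\alpha_1=\alpha_2=0$}
By~\eqref{Sfe}, $D_{\pi+\beta}=1$ and $D_\pi(t)=1/(2\cos\frac t2)$. Hence $\Sigma(t)=K\sin\frac{\theta-t}2$, and $\psi_2(\theta)=m_2$ gives $K=2\sin\delta\sin\ve/\sin\frac\beta2$. Formula~\eqref{density} becomes
\[
p(re_a)=K\sqrt{\frac2{\pi r}}\,\cos\frac{\theta-a}2\;e^{-r(1+\cos(\theta-a))}.
\]
This is the density found in~\cite[Sec.~8.3]{BEFHR}, with the same constant. It was extended to $\beta>\pi$ in~\cite{FFR1}.

\subsubsection*{The three-quarter plane}
Let $\beta=3\pi/2$. Then $3\pi/2<\delta+\ve<2\pi$, while~\eqref{ineqA} gives $A_i>\pi/2$ and $A_1+A_2<5\pi/2$. So $\Cond(\Z+\frac\pi\beta\Z)$ holds only when $A_1=A_2=\pi$. In this wedge $\Phi$ is always D-algebraic, but the previous example gives the only D-algebraic densities.

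\subsubsection*{Orthogonal reflections}
Let $\delta=\ve=\beta$, so that $\alpha=2-\pi/\beta$, and let $\beta/\pi\notin\Q$. By Section~\ref{sec:angle}, $\Phi$ is D-algebraic but not D-finite. The density is therefore D-transcendental.

\subsubsection*{A new D-finite family}
Let $\pi/3<\beta<\pi$ and $\beta-\pi<\theta<0$, and take $\delta=\pi+\theta/2$ and $\ve=(\pi+\beta-\theta)/2$. Then~\eqref{H} holds, with $\alpha_1=0$, $\alpha_2=\pi/\beta$ and $1<\alpha<2$. We find
\[
\psi_2(t)=K\,\frac{\sin(\pi t/(2\beta))}{\sin(t/2)} .
\]
Thus $\phi_2$ is D-finite, although~\eqref{oldDF} fails when $\beta/\pi\notin\Q$.

\section{The kernel}\label{sec:kernel}

\subsection{Parametrization}
The curve $\gamma=0$ is parametrized by $\xi(t)=e_\theta-e_t$, for $t\in\C$. Along it,
\begin{equation}\label{gammas}
\begin{gathered}
\gamma_1(\xi(t))=2\sin\frac{A_1-\beta+t}2\,\sin\frac{t-\theta}2,\qquad
\gamma_2(\xi(t))=2\sin\frac{A_2-t}2\,\sin\frac{\theta-t}2,\\
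\mu\cdot\xi(t)=-2\sin^2\frac{t-\theta}2,\qquad \xi(t)\cdot e_a=\cos(a-\theta)-\cos(a-t).
\end{gathered}
\end{equation}
The two boundary transforms in~\eqref{FE} become $\psi_1(\beta-t)$ and $\psi_2(t)$. They are defined near the lines $\Re t=\beta$ and $\Re t=0$ respectively.

\subsection{Continuation across the wedge}
We now connect these two lines. Let $\cS$ be the strip $0\le\Re t\le\beta$.

\begin{prop}\label{prop:cont}
The function $\psi_2$ continues meromorphically to a neighbourhood of $\cS$. Its only possible pole in $\cS$ is a simple pole at $A_2$, and $\psi_2(t)=O(e^{|\Im t|})$ at infinity in $\cS$. Near the line $\Re t=\beta$,
\begin{equation}\label{link}
\sin\frac{A_2-t}2\,\psi_2(t)-\sin\frac{A_1-\beta+t}2\,\psi_1(\beta-t)=\mathbf 1_{\alpha=1}\sin\frac{t-\theta}2 .
\end{equation}
\end{prop}

\begin{proof}
Fix $\rho\in(0,\pi/2)$ with $1-\cos\rho<\eta/2$. Write $\xi=\xi(t)$ and $F=F_\xi$, so that $\cL F=-\mu\cdot\xi$. If $z=re_a$ and $|a-\Re t|\le\rho$, then
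\[
\Re(\xi\cdot z)=r\bigl(\cos(a-\theta)-\cos(a-\Re t)\cosh\Im t\bigr)\le\eta r/2 .
\]
For such $z$, Taylor's formula gives
\begin{equation}\label{Fbound}
|\nabla^jF(z)|\le|\xi|^2r^{2-j}e^{\eta r/2},\qquad j=0,1,2 .
\end{equation}

For $b\in[0,\beta]$, choose a smooth function $\chi_b$ of the polar angle, equal to $1$ near $0$ and to $0$ near $\beta$, whose derivative is supported in $(b-\rho/2,b+\rho/2)$. For $|\Re t-b|<\rho/2$, put
\[
N_b(t)=-\int\cL(\chi_bF)\dd\Pi=\int\bigl((\mu\cdot\xi)\chi_b-\nabla\chi_b\cdot\nabla F-F\,\cL\chi_b\bigr)\dd\Pi .
\]
We have $\nabla^j\chi_b=O(r^{-j})$, and~\eqref{Fbound} applies on the support of $\nabla\chi_b$. Hence $N_b$ is holomorphic and $N_b=O(1+|\xi|^2)$.

If $N_b(t)$ and $N_{b'}(t)$ are both defined, then $\chi_b-\chi_{b'}$ vanishes near both sides, and outside the sector $|a-\Re t|\le\rho$. Applying~\eqref{BAR} to $(\chi_b-\chi_{b'})F$ gives $N_b(t)=N_{b'}(t)$. The functions $N_b$ therefore define one holomorphic function $N$ near $\cS$. Finitely many of their domains cover $\cS$, so $N=O(e^{2|\Im t|})$.

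Next apply~\eqref{BAR} to $\chi_0F$ and to $(1-\chi_\beta)F$. This gives
\begin{align*}
N(t)&=\gamma_2(\xi)\bigl(\psi_2(t)-m_2\bigr)&&\text{for }|\Re t|<\rho/2,\\
\mu\cdot\xi-N(t)&=\gamma_1(\xi)\bigl(\psi_1(\beta-t)-m_1\bigr)&&\text{for }|\Re t-\beta|<\rho/2 .
\end{align*}
The first identity continues $\psi_2$ with the stated growth. Adding the second and using~\eqref{gammas} yields~\eqref{link}.

Finally, the zeros of $\gamma_2(\xi(t))$ in $\cS$ are among $\theta$, $A_2-2\pi$ and $A_2$, and the last one is simple if it lies in $\cS$. Since $A_2-2\pi<-\theta$, each of the first two can lie in $\cS$ only if it lies in $[0,|\theta|]$, where $\psi_2$ is holomorphic.
\end{proof}

\section{Expression of the Laplace transform and of the density}\label{sec:expr}

Call $I$ an \emph{invariant} if it is meromorphic near $\cS$, and satisfies $I(t)=I(-t)$ near $\Re t=0$ and $I(t)=I(2\beta-t)$ near $\Re t=\beta$. An invariant extends to an even $2\beta$-periodic function on $\C$. Hence, by Liouville's theorem, an invariant with no pole in $\cS$ and at most exponential growth is a polynomial in $\cos(\pi t/\beta)$.

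In proving Theorem~\ref{thm:formula} we may assume, by symmetry, that $A_1\le A_2$. Then $A_1<2\pi$ by~\eqref{ineqA}. We use the following consequence of~\eqref{Sfe}:
\begin{equation}\label{key}
2\sin\frac{c-t}2\,D_c(t)=D_{c+\beta}(\beta-t).
\end{equation}

\subsection{The case $\alpha\ne1$}
Let $\Psi_1=D_{A_1}D_{A_2+\beta}$ and $\Psi_2=D_{A_2}D_{A_1+\beta}$. By~\eqref{key},
\[
2\sin\frac{A_2-t}2\,\Psi_2(t)=D_{A_2+\beta}(\beta-t)\,D_{A_1+\beta}(t)=2\sin\frac{A_1-\beta+t}2\,\Psi_1(\beta-t).
\]
Comparing with~\eqref{link}, we see that the even function $I=\psi_2/\Psi_2$ equals $(\psi_1/\Psi_1)(\beta-t)$ near $\Re t=\beta$. It is thus an invariant.

For $t\in\cS$, the four arguments in
\[
1/\Psi_2(t)=S(A_2+t)\,S(A_2-t)\,S(A_1+\beta+t)\,S(A_1+\beta-t)
\]
have real part less than $2\pi+2\beta$, because $A_2<2\pi+\beta$ and $A_1<2\pi$. The four factors are therefore holomorphic in $\cS$, and the second vanishes at $A_2$. By Proposition~\ref{prop:cont} and~\eqref{Sas}, $I$ has no pole in $\cS$ and grows at most exponentially. So it is a polynomial in $\cos(\pi t/\beta)$.

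By~\eqref{Sas} and~\eqref{ineqA}, $|\Psi_2(iv)|\asymp e^{(\alpha-1)v}$ as $v\to+\infty$. If $I$ were not constant, $|\psi_2(iv)|$ would grow at least like $e^{(\alpha-1+\pi/\beta)v}$, and $\alpha-1+\pi/\beta>0$ by~\eqref{ineq}. For $\alpha<1$ this is impossible, since $\nu_2$ is finite and so $\psi_2(iv)$ is bounded. For $\alpha>1$ we have $\beta<\pi$, so $\alpha-1+\pi/\beta>1$, which contradicts Proposition~\ref{prop:cont}. Hence $I$ is a constant, and $\psi_i=I\Psi_i$ for $i=1,2$.

It remains to identify this constant. By~\eqref{Sfe},
\[
K\Psi_2(\theta)=\frac{K}{S(2\delta)\,S(2\delta-2\theta)\,S(2\ve+2\theta)\,S(2\ve)}=m_2=\psi_2(\theta),
\]
and symmetrically $K\Psi_1(\beta-\theta)=m_1=\psi_1(\beta-\theta)$. As $(m_1,m_2)\ne(0,0)$, we get $I=K$. \qed

\subsection{The case $\alpha=1$}
Now $\beta<\pi$ and $A_1+A_2=2\pi+\beta$, so that $A_2>\beta$. Equation~\eqref{link} reads
\[
\psi_2(t)-\psi_1(\beta-t)=\sin(\delta-\theta)\cot\frac{A_2-t}2-\cos(\delta-\theta).
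\]
Take the logarithmic derivative of~\eqref{key} with respect to $c$, at $c=A_2$. Since $H_c=H_{2\pi+2\beta-c}$ by~\eqref{Sfe}, we obtain
\[
H_{A_2}(t)-H_{A_1}(\beta-t)=\frac12\cot\frac{A_2-t}2 .
\]
Therefore $I=\psi_2-2\sin(\delta-\theta)H_{A_2}$ is an invariant. It has no pole in $\cS$, because $\beta<A_2<2\pi+\beta$, and it is $O(e^{|\Im t|})$. As $\pi/\beta>1$, it is constant. Then $\psi_1-2\sin(\delta-\theta)H_{A_1}$ is constant too, and the values $\psi_2(\theta)=\psi_1(\beta-\theta)=0$ give~\eqref{main1}. This completes the proof of Theorem~\ref{thm:formula}. \qed

\medskip
The argument applies to any stationary distribution. Together with~\eqref{FE}, it determines $\Phi$ near $0$, and this proves the uniqueness in Theorem~\ref{thm:exist}.

\subsection{The density}
The map $s=\cos t$ sends the half-strip $\{|\Re t|<\pi,\ \Im t>0\}$ conformally onto $\C\setminus(-\infty,1]$, and sends $\cC$ to a Hankel contour. We use Laplace inversion in the following form.

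\begin{lem}\label{lem:hankel}
Let $h$ be holomorphic on $\C\setminus(-\infty,1]$, with polynomial growth at infinity. For large $\Re s$, it is the transform $\langle u,e^{-sr}\rangle$ of a unique distribution $u$ supported in $[0,\infty)$. On $(0,\infty)$,
\[
u(r)=\frac1{2\pi i}\int_\cC e^{r\cos t}\,h(\cos t)\sin t\dd t .
\]
If this integral vanishes for all $r>0$, then $h$ is a polynomial.
\end{lem}

\begin{proof}
Apply the usual inversion formula to $h(s)/s^n$ with $n$ large, bend the contour around the cut, and differentiate $n$ times. The transform of a distribution supported at $0$ is a polynomial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
The function $\phi_2(\cos\theta-s)$ is the transform of a distribution that equals $e^{r\cos\theta}\nu_2$ on $(0,\infty)$. By the lemma, $\nu_2$ has the density
\begin{equation}\label{p2}
p_2(r)=\frac{e^{-r\cos\theta}}{2\pi i}\int_\cC e^{r\cos t}\,\psi_2(t)\sin t\dd t .
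\end{equation}
Let $\hat p$ be the right-hand side of~\eqref{density}. It is analytic for $r>0$ and $a\in\R$. Since $\Sigma(-t)-\Sigma(t)=2\sin\delta\,\psi_2(t)\sin t$, we have $\hat p(re_0)=2\sin\delta\;p_2(r)$. For $z=re_a$ we may also write
\[
\hat p(z)=-\frac1{2\pi i}\int_{(a+\cC)\cup(a-\cC)}e^{-\xi(t)\cdot z}\,\gamma_2(\xi(t))\,\psi_2(t)\dd t,
\]
where both paths are oriented as images of $\cC$. They may be kept fixed when $a$ varies slightly. As $\gamma(\xi(t))=0$, we get $\cL^*\hat p=0$, where $\cL^*=\frac12\Delta-\mu\cdot\nabla$.

The operator $\mathcal B=\sin\delta\,(\partial_{z_2}+2\sin\theta)-\cos\delta\,\partial_{z_1}$ multiplies $e^{-\xi(t)\cdot z}$ by $\gamma_2(\xi(-t))$. For $a=0$ the resulting integrand is even in $t$, so $\mathcal B\hat p=0$ on $W_2$. Let $f$ be smooth and supported in a small disc centred on $W_2$. Green's formula gives
\[
\int_W\hat p\,\cL f\dd z+\int_{W_2}p_2\,R_2\cdot\nabla f\dd r=\int_Wf\,\cL^*\hat p\dd z+\frac1{2\sin\delta}\int_{W_2}f\,\mathcal B\hat p\dd r=0 .
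\]
Subtracting this from~\eqref{BAR}, we find that $\cL^*$ annihilates the distribution $(p-\hat p)\mathbf 1_W$ in the whole disc. By ellipticity this distribution is analytic. It vanishes on half of the disc, hence on all of it. By analytic continuation $p=\hat p$ in the interior of $W$. The statement on $\nu_1$ follows by symmetry.
\end{proof}

\section{Nature of the Laplace transform under an angle condition}\label{sec:angle}

Table~\ref{tab} is symmetric in $\alpha_1$ and $\alpha_2$. By Lemma~\ref{lem:transfer}, it is thus enough to prove Theorem~\ref{thm:class} for $\phi_2$. We write $x=\cos\theta-\cos t$ and use two observations throughout. First, $t$ and $e^{\kappa t}$ (for $\kappa\in\C$) are D-finite functions of $x$, and $e^{i\kappa t}$ is algebraic for $\kappa\in\Q$. Second, every local inverse $t(x)$ gives a branch $\psi_2(t(x))$ of $\phi_2$, and all branches satisfy the same algebraic and differential equations.

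In this section $\alpha\ne1$. Set
\[
c_1=A_1+\beta,\qquad c_2=A_2,\qquad Q=2\pi+2\beta,\qquad \Lambda=2\pi\Z+2\beta\Z .
\]
By~\eqref{main} and~\eqref{Sfe},
\begin{equation}\label{ratio}
\psi_2(t)=K\,\frac{S(Q-c_1+t)\,S(Q-c_2+t)}{S(c_1+t)\,S(c_2+t)},
\end{equation}
and by~\eqref{alphas},
\begin{equation}\label{shifts}
c_1+c_2-Q=2\beta(\alpha-1),\qquad 2c_1-Q=2\beta\alpha_1,\qquad 2c_2-Q=2\beta(\alpha_2-1).
\end{equation}
So $\Cond(\Z+\frac\pi\beta\Z)$ means that $c_1+c_2\in\Lambda$ or $\{2c_1,2c_2\}\subset\Lambda$. Following~\cite{BEFHR}, we call these the \emph{simple} and the \emph{double} angle conditions.

\subsection{A trigonometric expression}
For integers $k$ and $n$, let $U_k(z)=S(z-2\pi k)/S(z)$ and $V_n(z)=S(z-2\beta n)/S(z)$. For $k,n\ge0$, equation~\eqref{Sfe} gives
\[
U_k(z)=\prod_{j=1}^k2\sin\frac{\pi(z-2\pi j)}{2\beta},\qquad V_n(z)=\prod_{j=1}^n2\sin\frac{z-2\beta j}2,
\]
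while $U_{-k}(z)=1/U_k(z+2\pi k)$ and $V_{-n}(z)=1/V_n(z+2\beta n)$.

\begin{prop}\label{prop:trig}
Under the simple angle condition, write $\alpha-1=n+k\pi/\beta$ with $n,k\in\Z$, and put $k_1=k_2=k$ and $n_1=n_2=n$. Under the double angle condition, write instead $\alpha_1=n_1+k_1\pi/\beta$ and $\alpha_2-1=n_2+k_2\pi/\beta$. In either case $\psi_2=\pm K\,UV$, where
\[
U(t)=U_{k_1}(c_1+t)\,U_{k_2}(c_2+t),\qquad V(t)=V_{n_1}(c_1+t)\,V_{n_2}(c_2+t).
\]
\end{prop}

\begin{proof}
We have $S(z-2\pi k-2\beta n)=\pm U_k(z)V_n(z)S(z)$. In~\eqref{ratio}, pair $S(c_i+t)$ with $S(Q-c_{3-i}+t)$ in the first case and with $S(Q-c_i+t)$ in the second, and use~\eqref{shifts}.
\end{proof}

\subsection{D-finite, algebraic and rational cases}

\begin{prop}\label{prop:angle}
Assume $\alpha\neq1$ and $\Cond(\Z+\frac\pi\beta\Z)$. Then $\phi_2$ is D-algebraic, and it is rational if and only if $\alpha\in-\N_0$. If $\beta/\pi\in\Q$, it is algebraic. If $\beta/\pi\notin\Q$, it is D-finite if and only if $\Cond(\Z+\frac\pi\beta\N_0)$ holds, and algebraic if and only if $\Cond(\Z)$ holds.
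\end{prop}

\begin{proof}
The factor $V$ is algebraic in $x$. The factor $U$ is a rational function of $e^{i\pi t/(2\beta)}$. It is a Laurent polynomial if $k_1,k_2\ge0$, and it equals $1$ if $k_1=k_2=0$. This proves all the sufficiency statements except rationality.

If $\alpha\in-\N_0$, we can take $k=0$. Then $\psi_2$ is an even rational function of $e^{it}$, hence is rational in $x$. Conversely, if $\phi_2$ is rational, then $\alpha\in\Z$ by~\eqref{growth}, so $\alpha\in-\N_0$.

Now let $\beta/\pi\notin\Q$. The zeros and the poles of $U$ are stable under translation by $2\beta$, while those of $V$ lie in finitely many classes modulo $2\pi$. If $U$ has a pole, the branches of $\phi_2$ thus have poles at infinitely many points $x$, and $\phi_2$ is not D-finite. In the same way, if $U$ has a zero then $1/\phi_2$ is not D-finite, so $\phi_2$ is not algebraic.

It remains to see that the two factors of $U$ cannot cancel. If the simple angle condition holds, we use it, and then $k_1=k_2$. If it fails, then $c_1-c_2\notin\Lambda$ because $2c_2\in\Lambda$, and the zeros and poles of the two factors lie in the disjoint sets $-c_1+\Lambda$ and $-c_2+\Lambda$. In both cases D-finiteness forces $k_1,k_2\ge0$, and algebraicity forces $k_1=k_2=0$.
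\end{proof}

\section{Differential transcendence}\label{sec:DT}

\subsection{A finite difference equation}
Here $\beta$ is arbitrary. For $\alpha\ne1$, equations~\eqref{main} and~\eqref{Sfe} give
\begin{equation}\label{diff}
\psi_2(t+2\beta)=E(t)\,\psi_2(t),\qquad E(t)=\prod_{j=1,2}\frac{\sin\frac{c_j+t}2}{\sin\frac{c_j-2\beta-t}2}\in\C(e^{it}).
\end{equation}
For $b\in\C(e^{it})$ and $t_0\in\C$, let $\operatorname{res}(b;t_0)$ be the sum of the residues of $b$ over $(t_0+\Lambda)/2\pi\Z$. Modulo $\Lambda$, the zeros of the numerator of $E$ are $-c_1,-c_2$, and those of its denominator are $c_1,c_2$. These two multisets agree exactly when an angle condition holds. Hence, as in~\cite[Sec.~6.2]{BEFHR},
\begin{equation}\label{divisor}
\operatorname{res}(E'/E;t_0)=0\ \text{ for all }t_0\quad\Longleftrightarrow\quad\Cond(\Z+\tfrac\pi\beta\Z).
\end{equation}

\subsection{The Galoisian criterion}
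We quote a special case of~\cite[Thm.~9.1]{BEFHR}, which is taken there from Dreyfus and Hardouin~\cite{DH}.

\begin{thm}\label{thm:galois}
Let $\beta/\pi\notin\Q$. Let $g$ be meromorphic on $\C$ and D-algebraic, and suppose that $b(t)=g(t+2\beta)-g(t)$ belongs to $\C(e^{it})$. Then there are constants $a_0,\dots,a_n$, with $a_n\ne0$, and $h\in\C(e^{it})$ such that $\sum_ja_jb^{(j)}(t)=h(t+2\beta)-h(t)$.
\end{thm}

If $b$ has only simple poles, the conclusion implies that $\operatorname{res}(b;t_0)=0$ for all $t_0$. To see this, sum the coefficients of the poles of order $n+1$ over $(t_0+\Lambda)/2\pi\Z$. The right-hand side telescopes to $0$, and the left-hand side gives $(-1)^nn!\,a_n\operatorname{res}(b;t_0)$.

\begin{prop}\label{prop:DT}
Let $\beta/\pi\notin\Q$. If $\phi_2$ is D-algebraic, then $\alpha\ne1$ and $\Cond(\Z+\frac\pi\beta\Z)$ holds.
\end{prop}

\begin{proof}
The function $\psi_2$ is D-algebraic. Suppose that $\alpha=1$. Then Theorem~\ref{thm:galois} applies to $g=H_{A_2}$, with
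\[
b(t)=-\frac12\cot\frac{A_2+t}2+\frac12\cot\frac{A_2-2\beta-t}2 .
\]
Both terms have residue $-1$ at each of their poles. So $\operatorname{res}(b;-A_2)<0$, a contradiction. Thus $\alpha\ne1$. We now apply the theorem to $g=\psi_2'/\psi_2$, with $b=E'/E$, and conclude by~\eqref{divisor}.
\end{proof}

Propositions~\ref{prop:angle} and~\ref{prop:DT} establish the first and third rows of Table~\ref{tab}.

\section{When $\beta\in\pi\Q$}\label{sec:rat}

Write $\beta=\pi d/n$ with $d$ and $n$ coprime and positive, and let $\Omega=2\pi d=2\beta n$.

\subsection{The logarithmic derivative}
Let $\ell=S'/S$. By~\eqref{Sfe},
\[
\ell(z+\Omega)=\ell(z)-C(z),\qquad\text{where }\ C(z)=\frac12\sum_{j=0}^{n-1}\cot\frac{z+2\beta j}2 .
\]
The function $\ell(z)+zC(z)/\Omega$ is therefore $\Omega$-periodic. Its poles are real and it is $O(|z|)$ at $\pm i\infty$, so it is rational in $e^{iz/d}$. By Theorem~\ref{thm:formula}, there are algebraic functions $u$ and $v$ such that
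\[
u(x)+v(x)\arccos(\cos\theta-x)=
\begin{cases}\phi_2'(x)/\phi_2(x)&\text{if }\alpha\ne1,\\ \phi_2(x)&\text{if }\alpha=1.\end{cases}
\]
Hence $\phi_2$ is always D-algebraic. For $\alpha=1$ it is D-finite, but it is not algebraic, since it grows logarithmically by~\eqref{growth}. This gives the fourth row of Table~\ref{tab}.

\subsection{D-finite cases}
Let $\alpha\ne1$, and suppose that neither angle condition holds. By~\eqref{diff},
\[
\psi_2(t+k\Omega)=\mathcal N(t)^k\,\psi_2(t)\quad(k\in\Z),\qquad\text{where }\ \mathcal N(t)=\prod_{j=0}^{n-1}E(t+2\beta j).
\]
The order of $\mathcal N$ at $t_0$ is $\operatorname{res}(E'/E;t_0)$, so $\mathcal N$ is not constant by~\eqref{divisor}. Thus $\phi_2$ has infinitely many branches that are linearly independent over $\C$, and it is not D-finite. With Proposition~\ref{prop:angle}, this gives the second row of Table~\ref{tab} and completes the proof of Theorem~\ref{thm:class}. \qed

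\section{Nature of the density}\label{sec:dens}

We now prove Theorem~\ref{thm:densclass}. The first half is standard. The annihilator of a D-finite function in the Weyl algebra is a holonomic ideal, the Fourier transform preserves holonomic ideals, and an analytic function annihilated by a holonomic ideal is D-finite; see~\cite[Sec.~1.4]{SST}. Since $\Phi$ is holomorphic in a tube around $i\R^2$, its D-finiteness implies that of $p$.

By~\eqref{density}, $p$ extends analytically across the open sides. So $p_1$ and $p_2$ are D-finite, or D-algebraic, whenever $p$ is. By symmetry and Theorem~\ref{thm:class}, only the following statement remains to be proved.

\begin{prop}\label{prop:rigid}
If $p_2$ is D-algebraic, then $\phi_2$ is D-finite.
\end{prop}

By~\eqref{p2}, we may work with
\[
f(r)=\int_\cC e^{r\cos t}g(t)\dd t,\qquad g(t)=\psi_2(t)\sin t .
\]
We will use only that $\psi_2$ is meromorphic, with real poles and at most exponential growth in vertical strips. We construct infinitely many derivations that act on $f$. If $f$ is D-algebraic, their values on $f$ are linearly dependent, and this dependence gives a linear recurrence for the translates of $\psi_2$.

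\subsection{Derivations attached to half-planes}
Let $\widetilde\C$ be the Riemann surface of the logarithm. For $m\in\Z$, consider the half-plane
\[
\mathbb H_m=\{r\in\widetilde\C:\ m\pi<\arg r<(m+1)\pi,\ |\Im r|\ge1\}.
\]
Let $\mathcal O_m$ be the algebra of holomorphic functions on $\widetilde\C$ that have polynomial growth on $\mathbb H_m$, together with each of their derivatives.

\begin{lem}
The sum $\mathcal A_m=\sum_{\lambda\in\R}e^{\lambda r}\mathcal O_m$ is direct.
\end{lem}

\begin{proof}
In a non-trivial relation, let $G\ne0$ be the coefficient of the largest $\lambda$. It decays exponentially as $\Re r\to+\infty$ along $\partial\mathbb H_m$. For $n$ large, $G/r^n$ is a non-zero bounded holomorphic function on a half-plane. The logarithm of its modulus is then integrable on the boundary against the Poisson kernel, which rules out exponential decay.
\end{proof}

We can therefore define a derivation $\partial_m$ of $\mathcal A_m$ by
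\[
\partial_m(e^{\lambda r}G)=\lambda e^{\lambda r}G,\qquad G\in\mathcal O_m .
\]
It commutes with $\mathrm d/\mathrm dr$ and vanishes on $\C[r]$.

\subsection{Their action on contour integrals}
For $r\in\widetilde\C$ and $j\in\Z$, define two \emph{ends} of the $t$-plane:
\[
u_j:\ \Re t=(2j+1)\pi+\arg r,\ \ \Im t\to+\infty;\qquad
d_j:\ \Re t=(2j+1)\pi-\arg r,\ \ \Im t\to-\infty .
\]
The factor $e^{r\cos t}$ decays doubly exponentially along each end, and along the parallel rays at distance less than $\pi/2$. Integrating $e^{r\cos t}g(t)$ along a path that joins two ends and avoids the poles gives a holomorphic function on $\widetilde\C$, the ends being moved with $\arg r$. Let $\cV_0=\sum_{\lambda\in\R}e^{\lambda r}\C[r]$, and let $\cV$ be the vector space spanned by $\cV_0$ and all these integrals.

By the residue theorem, the class of such an integral modulo $\cV_0$ depends only on the ends of the path. Let $\mathcal H$ be the space of finite formal combinations of ends whose coefficients sum to zero. We obtain a surjective linear map
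\[
J:\mathcal H\to\cV/\cV_0,
\]
which sends a difference of two ends to the integral from the second to the first. Let $T$ be the shift $u_j\mapsto u_{j+1}$, $d_j\mapsto d_{j+1}$. Then $\mathcal H$ is a free $\C[T,T^{-1}]$-module with basis
\[
P=u_{-1}-d_0,\qquad M=u_0-d_0 .
\]
The path $\cC$ goes from $u_{-1}$ to $u_0$ in the upper half-plane. Hence $J(T^j(M-P))$ is the class of $f(e^{2\pi ij}r)$, and for $r>0$,
\begin{equation}\label{mono}
f(e^{2\pi ij}r)=\int_\cC e^{r\cos t}g(t+2\pi j)\dd t .
\end{equation}

\begin{lem}\label{lem:matrices}
For $m\in\{-1,0,1\}$, we have $\cV\subset\mathcal A_m$, and $\partial_m$ preserves $\cV$ and $\cV_0$. Moreover $\partial_mJ=J\sigma_m$, where $\sigma_m$ is the $\C[T,T^{-1}]$-linear map given in the basis $(P,M)$ by
\[
\sigma_0=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\sigma_1=\begin{pmatrix}1&2(1+T)\\0&-1\end{pmatrix},\qquad
\sigma_{-1}=\begin{pmatrix}1&0\\-2(1+T^{-1})&-1\end{pmatrix}.
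\]
\end{lem}

\begin{proof}
For $k\in\Z$, let $\Gamma_{m,k}$ be the curve through $k\pi$ on which $\cos t=(-1)^k+(-1)^mis$ with $s\ge0$, oriented upwards. It meets the real axis only at $k\pi$. If this point is a pole of $g$, we bypass it on a fixed side, along an arc of radius $c/|r|$ with $c>0$ small.

For $r\in\mathbb H_m$, we have $|e^{r\cos t}|\le|e^{(-1)^kr}|\,e^{-s}$ on $\Gamma_{m,k}$, while $g$ grows polynomially in $s$. The same estimates apply after differentiation in $r$. So the integral along $\Gamma_{m,k}$ lies in $e^{(-1)^kr}\mathcal O_m$, and $\partial_m$ multiplies it by $(-1)^k$.

The upper asymptote of $\Gamma_{m,k}$ is $\Re t=k\pi-(-1)^{k+m}\pi/2$, and the lower one is $\Re t=k\pi+(-1)^{k+m}\pi/2$. Comparing with the positions of the ends for $\arg r=(m+\frac12)\pi$, we find that $\Gamma_{m,k}$ represents the following element of $\mathcal H$:
\[
\renewcommand{\arraystretch}{1.3}
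\begin{array}{c|ccc}
 & m=-1 & m=0 & m=1\\ \hline
k=0 & u_0-d_{-1}=(1+T^{-1})M-P & P & P\\
k=1 & M & M & u_{-1}-d_1=(1+T)P-M
\end{array}
\]
Replacing $k$ by $k+2$ amounts to applying $T$. Each column is a basis of the module $\mathcal H$, so these integrals span $\cV$ modulo $\cV_0$. Clearly $\cV_0\subset\mathcal A_m$ is stable under $\partial_m$. Finally, $\sigma_m$ is the map that fixes the first entry of column $m$ and negates the second.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:rigid}}
Let $\mathcal A$ be the algebra generated by the elements of $\cV$ and their derivatives. By Lemma~\ref{lem:matrices}, the maps $\partial_{-1},\partial_0,\partial_1$ restrict to derivations of $\mathcal A$. Let $\mathfrak g$ be the Lie algebra that they generate. Its elements commute with $\mathrm d/\mathrm dr$ and vanish on $\C[r]$.

Suppose that $\mathcal P(r,f,\dots,f^{(n)})=0$, where the polynomial $\mathcal P(r,y_0,\dots,y_n)\ne0$ has minimal total degree. This identity holds on all of $\widetilde\C$. For $\partial\in\mathfrak g$, it gives
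\[
\sum_{j=0}^n\frac{\partial\mathcal P}{\partial y_j}(r,f,\dots,f^{(n)})\;(\partial f)^{(j)}=0 .
\]
By minimality, this linear differential equation for $\partial f$ is non-trivial. Its coefficients do not depend on $\partial$, so the space $\mathfrak gf$ has finite dimension.

Put $X=(\sigma_1-\sigma_0)/2$, $Y=(\sigma_0-\sigma_{-1})/2$ and $\tau=2+T+T^{-1}$. Then
\[
[\tau^j\sigma_0,X]=2\tau^jX,\qquad[\tau^jX,Y]=\tau^{j+1}\sigma_0 .
\]
For each $j\ge0$ there is thus an element $\partial\in\mathfrak g$ with $\partial J=J\tau^j\sigma_0$. As $\mathfrak gf$ has finite dimension, $J\bigl(q(\tau)\sigma_0(M-P)\bigr)=0$ for some polynomial $q\ne0$. Applying $\partial_0$ gives $J\bigl(q(\tau)(M-P)\bigr)=0$.

In other words, if $T$ acts on functions by $r\mapsto e^{2\pi i}r$, then $q(\tau)f\in\cV_0$. The elements of $\cV_0$ are single-valued, so $(T-1)q(\tau)f=0$. Write $(T-1)q(\tau)=\sum_ja_jT^j$ and $h(t)=\sum_ja_j\psi_2(t+2\pi j)$. By~\eqref{mono},
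\[
\int_\cC e^{r\cos t}h(t)\sin t\dd t=0\qquad\text{for all }r>0 .
\]
By Lemma~\ref{lem:hankel}, $h$ is a polynomial in $\cos t$ on the half-strip, hence everywhere. The identity $h(t+2\pi)=h(t)$ is then a non-trivial linear recurrence with constant coefficients for the translates $\psi_2(t+2\pi j)$.

These translates therefore span a finite-dimensional space. Let $\mathbf v$ be a column vector whose entries form a basis of it, and choose a constant matrix $B$ with $\mathbf v(t+2\pi)=e^{2\pi B}\mathbf v(t)$. The entries of $e^{-tB}\mathbf v(t)$ are $2\pi$-periodic and meromorphic, with real poles and at most exponential growth. So they are rational in $e^{it}$. Hence $\psi_2$ is a finite sum of terms $t^ke^{\kappa t}R(e^{it})$ with $R$ rational, and each such term is D-finite in $x$. This proves Proposition~\ref{prop:rigid} and Theorem~\ref{thm:densclass}. \qed

\appendix

\section{Stationary distributions: existence and the adjoint relationship}\label{app}

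We prove Proposition~\ref{prop:BAR} and the existence criterion of Theorem~\ref{thm:exist}. We write $\mathsf Rf$ for the function on $W_1\cup W_2$ that equals $R_i\cdot\nabla f$ on $W_i$. If $\Pi$ is stationary, the submartingale problem gives $\Pi(\{0\})=0$ and
\begin{equation}\label{subm}
\int\cL f\dd\Pi\le0\qquad\text{for every admissible }f .
\end{equation}

\subsection{Proof of Proposition~\ref{prop:BAR}(i)--(iii)}
(i) Take $h\in C_c^\infty(0,\infty)$, and $k\in C_c^\infty(\R)$ with $k(y)=y^2$ near $0$. For small $s$, the function $f=s^2h(z_1)k(z_2/s)$ satisfies $\mathsf Rf=0$, so $\int\cL f\dd\Pi=0$. As $s\to0$, $\cL f$ converges boundedly to $h\mathbf 1_{W_2}$. Hence $\Pi(W_2)=0$, and likewise $\Pi(W_1)=0$. In the interior $\cL^*\Pi=0$, so $\Pi$ has an analytic density by ellipticity.

(ii) Let $\mathcal D$ be the space of $C^2$ functions with compact support in $W\setminus\{0\}$. By~\eqref{subm}, for $f\in\mathcal D$ the number $-\int\cL f\dd\Pi$ is a positive linear functional of $\mathsf Rf$. Every $h\in C_c^\infty(W_1\cup W_2)$ is of the form $\mathsf Rf$: near $W_2$, take $h(z_1)z_2/\sin\delta$ times a cut-off function of $z_2$. On these functions the functional is given by Radon measures $\nu_1$ and $\nu_2$. Approximating $\mathsf Rf$ from above and from below by smooth functions, we get~\eqref{BAR} for all $f\in\mathcal D$.

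Fix $g\in\mathcal D$, supported in $\{1/2\le|z|\le4\}$, with $\mathsf Rg\ge\mathbf 1_{1\le|z|\le2}$. Applying~\eqref{BAR} to $g(z/s)$ gives
\begin{equation}\label{dyadic}
\nu_i([s,2s])\le C(1+1/s)\,\Pi(s/2\le|z|\le4s).
\end{equation}
Summation over dyadic $s$ shows that $\int\min(r,1)\,\nu_i(\mathrm dr)<\infty$.

Now let $f$ be as in the statement, and cut it off smoothly at $|z|\asymp s$ and at $|z|\asymp1/s$. The derivatives of the inner cut-off contribute $O(1)$ to the interior integrand and $O(s)$ to the boundary integrands, on the set $|z|\asymp s$. Those of the outer cut-off contribute $O(|f|/|z|+|\nabla f|)$ on the set $|z|\asymp1/s$. The integrals of all these terms tend to $0$ with $s$, and~\eqref{BAR} follows by dominated convergence.

(iii) Since $\alpha<\pi/\beta$, we can choose $k$ with $\max(\alpha,0)<k<\min(1,\pi/\beta)$. Write $k\beta=c+c'$ with $\delta-\frac\pi2<c<\frac\pi2$ and $\ve-\frac\pi2<c'<\frac\pi2$. The function $h=r^k\cos(ka-c)$ is harmonic and positive on $W\setminus\{0\}$. Moreover $\mathsf Rh$ equals $kr^{k-1}\cos(\ve-c')>0$ on $W_1$ and $kr^{k-1}\cos(\delta-c)>0$ on $W_2$.

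Let $\chi$ be smooth and non-decreasing, equal to $0$ near $0$ and to $1$ on $[1,\infty)$. Put $f=G(h)$, where $G(0)=0$ and $G'(v)=v^{1/k-1}\chi(v/s)$. As $G$ is convex, $\Delta f\ge0$. Also $|\nabla f|\le C$ and $\mathsf Rf\ge\chi(h/s)/C$, with $C$ independent of $s$. By~\eqref{BAR}, $\int\chi(h/s)\dd\nu_i\le C^2$. We conclude by letting $s\to0$. \qed

\subsection{Existence, and proof of Proposition~\ref{prop:BAR}(iv)}
Assume~\eqref{H}. For $a\in[0,\beta]$, the interval
\[
J_a=\bigl(\max(a,\theta)-\tfrac\pi2,\ \min(a,\theta)+\tfrac\pi2\bigr)
\]
is non-empty. Choose a smooth function $\omega$ with $\omega(a)\in J_a$, such that $\omega(0)$ is close to the left end of $J_0$ and $\omega(\beta)$ is close to the right end of $J_\beta$. Since $\delta>\max(0,\theta)$ and $\beta-\ve<\min(\beta,\theta)$, we then have
\[
R_2\cdot e_{\omega(0)}<0,\qquad R_1\cdot e_{\omega(\beta)}<0,\qquad \mu\cdot e_{\omega(a)}<0\quad\text{for all }a .
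\]
The gradient of $h(re_a)=r\exp\int_0^a\tan(\omega(b)-b)\dd b$ is a positive multiple of $e_{\omega(a)}$ and does not depend on $r$, while $\Delta h=O(1/r)$. Let $g=G(h)$, where $G$ is smooth, positive, non-decreasing, constant near $0$, and equal to $e^{\kappa v}$ for $v\ge1$. If $\kappa>0$ is small, then $\mathsf Rg\le0$ and $\cL g\le C-cg$ for some $c,C>0$.

Let $\zeta$ be smooth, concave and non-decreasing on $[0,\infty)$, equal to the identity near $0$ and eventually constant. Put $g_n=n\zeta(g/n)$. Then $-g_n$ is admissible, and $\cL g_n\le C-c\,\zeta'(g/n)\,g$. Letting $n\to\infty$ in the submartingale inequality gives
\[
\frac ct\int_0^t\mathbb E_0\,g(Z_s)\dd s\le C+\frac{g(0)}t .
\]
The time averages of the laws of $Z_s$ are thus tight. By the Feller property, their limit points are stationary. For any stationary $\Pi$, inequality~\eqref{subm} gives in the same way $\int g\dd\Pi\le C/c$. With~\eqref{dyadic}, this proves~(iv). \qed

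\subsection{Necessity}
Suppose that no argument of $-\mu$ lies in $(\beta-\ve,\delta)$. Up to symmetry, we are in one of the following cases. In each we define linear coordinates $u,y$ with unit gradients.
\begin{enumerate}[label={\rm(\alph*)}]
\item The vector $\mu$ is interior to $W$. Let $u=\mu\cdot z$, and let $y$ be the orthogonal coordinate.
\item We have $\delta\le\theta\le\pi$. Let $u=z_1\sin\delta-z_2\cos\delta$ and $y=z_2$, so that $R_2\cdot\nabla u=0$.
\end{enumerate}
The constants $b=\mu\cdot\nabla u$ and $m=-\mu\cdot\nabla y$ are $1$ and $0$ in case~(a), and $\sin(\theta-\delta)$ and $\sin\theta$ in case~(b). They are non-negative and not both zero.

For small $c>0$, the sector $\mathcal K=\{z\in W\setminus\{0\}:|y|\le cu\}$ avoids $\partial W$ in case~(a). In case~(b) it lies in $\{y\ge0\}$ and meets $\partial W$ only along $W_2$. On $\mathcal K$, put
\[
h=u-\sqrt u-\frac{|y|^3}{c^3u^2} .
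\]
Then $h<0$ on $|y|=cu$, and $R_2\cdot\nabla h=0$ on $W_2$ in case~(b). For $u\ge1$,
\[
\cL h\ge\frac b2+\frac1{8u^{3/2}}+\frac{3c^{-3}my^2-C|y|}{u^2} .
\]
The last term is at least $-Cc/u$, and if $m>0$ it is at least $-C'/u^2$. So there is $u_0>0$ such that $\cL h>0$ for $u\ge u_0$.

Let $G$ be smooth and convex, zero on $(-\infty,u_0]$, increasing on $[u_0,\infty)$ and eventually affine. Let $f=G(h)$ on $\mathcal K$ and $f=0$ elsewhere. This $C^2$ function vanishes near $0$, has bounded first and second derivatives, and satisfies $\mathsf Rf=0$. Moreover $\cL f\ge0$, with strict inequality on a non-empty open set. If $\Pi$ were stationary,~\eqref{BAR} would force its analytic density to vanish on that set, hence everywhere. So there is no stationary distribution. \qed

\begin{thebibliography}{99}

\bibitem{BBR} O.~Bernardi, M.~Bousquet-M\'elou and K.~Raschel. Counting quadrant walks via Tutte's invariant method. \emph{Comb. Theory}, 1, 2021.

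\bibitem{BEFHR} M.~Bousquet-M\'elou, A.~Elvey Price, S.~Franceschi, C.~Hardouin and K.~Raschel. On the stationary distribution of reflected Brownian motion in a wedge: differential properties. \emph{Electron. J. Probab.}, 30:1--68, 2025. arXiv:2101.01562.

\bibitem{DM} A.~B. Dieker and J.~Moriarty. Reflected Brownian motion in a wedge: sum-of-exponential stationary densities. \emph{Electron. Commun. Probab.}, 14:1--16, 2009.

\bibitem{DH} T.~Dreyfus and C.~Hardouin. Length derivative of the generating function of walks confined in the quarter plane. \emph{Confluentes Math.}, 13, 2021.

\bibitem{FFR1} G.~Fayolle, S.~Franceschi and K.~Raschel. On the stationary distribution of reflected Brownian motion in a non-convex wedge. \emph{Markov Process. Related Fields}, 28:737--772, 2022. arXiv:2102.11754.

\bibitem{FFR2} G.~Fayolle, S.~Franceschi and K.~Raschel. Stationary Brownian motion in a 3/4-plane: reduction to a Riemann--Hilbert problem via Fourier transforms. arXiv:2206.12859, 2022.

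\bibitem{Flin} J.~Flin. Stationary distribution of Brownian motion in the half-plane with two-sided reflections. arXiv:2604.27951, 2026.

\bibitem{Fsurvey} S.~Franceschi. How to study reflected Brownian motion in a quadrant via kernel functional equations? A short survey. arXiv:2606.06187, 2026.

\bibitem{FR} S.~Franceschi and K.~Raschel. Integral expression for the stationary distribution of reflected Brownian motion in a wedge. \emph{Bernoulli}, 25(4B):3673--3713, 2019.

\bibitem{HR} D.~G. Hobson and L.~C.~G. Rogers. Recurrence and transience of reflecting Brownian motion in the quadrant. \emph{Math. Proc. Cambridge Philos. Soc.}, 113:387--399, 1993.

\bibitem{KK} N.~Kurokawa and S.~Koyama. Multiple sine functions. \emph{Forum Math.}, 15:839--876, 2003.

\bibitem{LLR} P.~Lakner, Z.~Liu and J.~Reed. Reflected Brownian motion with drift in a wedge. \emph{Queueing Syst.}, 105, 2023.

\bibitem{Lip} L.~Lipshitz. D-finite power series. \emph{J. Algebra}, 122:353--373, 1989.

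\bibitem{Mal} G.~D. Malyuzhinets. Excitation, reflection and emission of surface waves from a wedge with given face impedances. \emph{Soviet Phys. Dokl.}, 3:752--755, 1958.

\bibitem{MR} J.~Martinet and J.-P. Ramis. Elementary acceleration and multisummability.~I. \emph{Ann. Inst. H. Poincar\'e Phys. Th\'eor.}, 54:331--401, 1991.

\bibitem{ON} A.~V. Osipov and A.~N. Norris. The Malyuzhinets theory for scattering from wedge boundaries: a review. \emph{Wave Motion}, 29:313--340, 1999.

\bibitem{Rui} S.~N.~M. Ruijsenaars. First order analytic difference equations and integrable quantum systems. \emph{J. Math. Phys.}, 38:1069--1146, 1997.

\bibitem{SST} M.~Saito, B.~Sturmfels and N.~Takayama. \emph{Gr\"obner Deformations of Hypergeometric Differential Equations}. Springer, 2000.

\bibitem{Sau} D.~Sauzin. Resurgent functions and splitting problems. arXiv:0706.0137, 2007.

\bibitem{VW} S.~R.~S. Varadhan and R.~J. Williams. Brownian motion in a wedge with oblique reflection. \emph{Comm. Pure Appl. Math.}, 38:405--443, 1985.

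\bibitem{Wrec} R.~J. Williams. Recurrence classification and invariant measure for reflected Brownian motion in a wedge. \emph{Ann. Probab.}, 13:758--778, 1985.

\bibitem{Wsemi} R.~J. Williams. Reflected Brownian motion in a wedge: semimartingale property. \emph{Z. Wahrsch. Verw. Gebiete}, 69:161--176, 1985.

\end{thebibliography}

\end{document}
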